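\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hyp}{\Delta_{k,n}}
\newcommand{\Tri}{\mathcal{T}_{k,n}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\hDOSP}{hDOSP}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\ccomp}{ccomp}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\col}{color}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the flag $h^*$-formula for the hypersimplices}
\author{Claude}
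\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang showed that the flag $h$-numbers of the alcove triangulation of a hypersimplex, summed over rotations, count hypersimplicial decorated ordered set partitions by their cyclic descents. We give a short proof that uses no symmetric functions or generating functions. Both sides reduce to counts of contingency tables, and we match the two families of tables by an explicit bijection. Jiang's formula for the flag $f$-numbers in terms of Young permutation modules follows as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0<k<n$, and identify $[n]$ with $\Z/n\Z$. The indicator vectors of the $k$-subsets of $[n]$ are the vertices of the \emph{hypersimplex} $\hyp$. Its \emph{$h^*$-polynomial} is the numerator in
\[
\sum_{t\ge0}|t\hyp\cap\Z^n|\,z^t=\frac{h^*(\hyp,z)}{(1-z)^n}.
\]
A conjecture of Early, now a theorem of Kim, says that its coefficients count the following objects.

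\begin{definition}
A \emph{decorated ordered set partition} $D$ of type $(k,n)$ is a placement of the labels $1,\dots,n$ on a circle with $k$ positions, up to rotation. The labels sharing a position form a \emph{block}, decorated by the clockwise distance to the next occupied position. We call $D$ \emph{hypersimplicial} if each block is larger than its decoration, and write $\hDOSP(k,n)$ for the set of such $D$. The \emph{winding number} $\wind(D)$ is the number of turns in the clockwise walk through the labels $1,2,\dots,n,1$.
\end{definition}

\begin{theorem}[\cite{Early,Kim}]\label{thm:earlykim}
We have $h^*(\hyp,z)=\sum_{D\in\hDOSP(k,n)}z^{\wind(D)}$.
\end{theorem}

\subsection{Balanced complexes and flag numbers}
Let $\Tri$ be the alcove triangulation of $\hyp$~\cite{LP}, whose faces we recall in Section~\ref{sec:alcove}. Following Jiang~\cite{Jiang}, give the vertex $I\subseteq[n]$ the color $\col(I)=\sum_{i\in I}i\in\Z/n\Z$. The vertices of a face have distinct colors, so $\Tri$ is completely balanced in the sense of Stanley~\cite{Stanley79}. The \emph{type} of a face is its set of colors. For $S\subseteq[n]$, the \emph{flag numbers} are
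\[
f_S=\#\{\text{faces of $\Tri$ of type }S\},\qquad
h_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f_T.
\]

\subsection{Cyclic compositions and cyclic words}
A nonempty set $S=\{s_1<\dots<s_p\}\subseteq[n]$ determines a composition $\alpha$ of $n$ by
\begin{equation}\label{eq:alpha}
\alpha_c=s_{c+1}-s_c\qquad(1\le c\le p),\qquad\text{where } s_{p+1}=s_1+n.
\end{equation}
Its class $[\alpha]$ under cyclic rotation of the parts is the \emph{cyclic composition} $\ccomp(S)$. By convention $\ccomp(\varnothing)=\varnothing$. Two sets have the same cyclic composition exactly when one is a translate $S+j$ of the other.

A sequence $(\lambda_r)_{r\in\Z/k\Z}$ of nonnegative integers with sum $n$ is \emph{hypersimplicial} if each positive term $\lambda_r$ is followed by at most $\lambda_r-2$ consecutive zeros. In particular, no term equals $1$. A word $w\colon\Z/n\Z\to[k]$ is \emph{hypersimplicial} if the sequence $(|w^{-1}(r)|)_r$ is. The set of \emph{cyclic descents} of $w$ is $\cDes(w)=\{i:w(i)>w(i+1)\}$.

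Given $D$, number the positions $1,\dots,k$ clockwise so that the label $1$ is at position $k$, and let $w_D(i)$ be the position of the label $i$. This \emph{reading word} identifies $\hDOSP(k,n)$ with the set of hypersimplicial words satisfying $w(1)=k$. We put $\cDes(D)=\cDes(w_D)$, a set of size $\wind(D)$.

\subsection{Main results}
We give new proofs of the two main theorems of~\cite{Jiang}.

\begin{theorem}[{\cite[Theorem 1.12]{Jiang}}]\label{thm:hmain}
If $[\alpha]$ is a cyclic composition of $n$ or $[\alpha]=\varnothing$, then
\[
\sum_{S:\,\ccomp(S)=[\alpha]}h_S=\#\{D\in\hDOSP(k,n):\ccomp(\cDes(D))=[\alpha]\}.
\]
\end{theorem}

Since $\Tri$ is unimodular, the coefficient of $z^d$ in $h^*(\hyp,z)$ is $\sum_{|S|=d}h_S$~\cite{Stanley79,Stanley80}. So Theorem~\ref{thm:hmain} contains Theorem~\ref{thm:earlykim}.

Write $M^\lambda$ for the Young permutation module of $S_n$ over $\Q$ indexed by $\lambda$. Let $\cM_{k,n}$ be the direct sum of the $M^\lambda$ over all hypersimplicial sequences $\lambda$.

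\begin{theorem}[{\cite[Theorem 1.13]{Jiang}}]\label{thm:repmain}
If $\gcd(k,n)=1$ and $S\ne\varnothing$ has cyclic composition $[\alpha]$, then $k\,f_S=\dim\Hom_{S_n}(M^\alpha,\cM_{k,n})$.
\end{theorem}

The proof in~\cite{Jiang} counts faces by cyclic words with binomial weights. A transfer matrix, a determinant evaluation and the expansion of a logarithm then give an identity of symmetric functions, related to the enumerator of circular Smirnov words~\cite{EW}. Here we read each face directly as a contingency table and replace that identity by a bijection between tables. The only outside result in our proofs is the description of $\Tri$ by sorted collections. The concluding passage from tables to flag $h$-numbers in Section~\ref{sec:words} is Jiang's argument, which we give in full.

The bijection has several antecedents. Ocneanu~\cite{Ocneanu} decomposed permutations into decorated blocks by an insertion algorithm. Shareshian and Wachs~\cite[\S3]{SW}, extending work of Stembridge~\cite{Stembridge}, decomposed bicolored words into marked multisets. Gaiffi and Interdonato~\cite{GI} gave a recursive decomposition of linear words with distinct letters. The first step of our bijection arranges each block as one of their ``reverse waves'', with the alphabet reversed. Spreading a block over the empty positions after it is also a step in Kim's inclusion--exclusion argument~\cite{Kim}. We have not seen the second step, Lemma~\ref{lem:slide}, elsewhere. It needs no recursion, and it applies directly on a circle and with repeated letters.

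\subsection*{Organization}
In Section~\ref{sec:alcove} we count faces by tables. Section~\ref{sec:bijection} contains the bijection. In Section~\ref{sec:words} we count words by tables and deduce Theorems~\ref{thm:hmain} and~\ref{thm:repmain}.

\section{The alcove triangulation}\label{sec:alcove}

Lam and Postnikov showed that $\Tri$ coincides with a triangulation of Sturmfels~\cite{Sturmfels}, whose faces are the \emph{sorted collections}.

\begin{theorem}[{\cite[\S2.2 and Theorem 2.7]{LP}}]\label{thm:sorted}
A set of $k$-subsets of $[n]$ is a face of $\Tri$ if and only if its members can be listed as $I_1,\dots,I_p$, with $I_c=\{i_{c1}<\dots<i_{ck}\}$, so that
\begin{equation}\label{eq:chain}
i_{11}\le i_{21}\le\dots\le i_{p1}\le i_{12}\le i_{22}\le\dots\le i_{pk}.
\end{equation}
\end{theorem}

Along such a list the sums of the sets increase strictly, by at most $i_{pk}-i_{11}<n$ in total. This is why the vertices of a face have distinct colors.

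From now on, $S=\{s_1<\dots<s_p\}$ is a nonempty subset of $[n]$ unless stated otherwise, and $\alpha$ is given by~\eqref{eq:alpha}.

\begin{definition}
A \emph{table} is a $k\times p$ matrix of nonnegative integers with column sums $\alpha_1,\dots,\alpha_p$. We index its rows by $\Z/k\Z$ and regard row $r$ as a multiset $R_r$ of \emph{letters}, in which the multiplicity of $c$ is the entry in column $c$. A table is
\begin{itemize}
\item \emph{linked} if no row is empty and $\min R_{r+1}\le\max R_r$ for all $r\in\Z/k\Z$;
\item \emph{hypersimplicial} if its sequence of row sizes $(|R_r|)_r$ is hypersimplicial.
\end{itemize}
Let $\cL_\alpha$ and $\cH_\alpha$ be the sets of linked and of hypersimplicial tables.
\end{definition}

Read the entries of a table row by row, cyclically. If rows $r$ and $r+1$ are nonempty, then $p-1+\min R_{r+1}-\max R_r$ zeros separate the last nonzero entry of one from the first nonzero entry of the other. So a table is linked exactly when this reading has no $p$ consecutive zeros.

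\begin{lemma}\label{lem:faces}
We have $\displaystyle\sum_{j\in\Z/n\Z}f_{S+j}=\frac nk\,|\cL_\alpha|$.
\end{lemma}

\begin{proof}
Consider the integer sequences $b=(b_i)_{i\in\Z}$ such that, for all $i$,
\begin{equation}\label{eq:b}
b_i\le b_{i+1},\qquad b_i<b_{i+p},\qquad b_{i+kp}=b_i+n.
\end{equation}
The terms with $i\equiv c\pmod p$ list the set $I_c+n\Z$ for some $k$-subset $I_c\subseteq[n]$. If we shift the indices so that $b_0\le0<b_1$, then $b_1\le\dots\le b_{kp}$ is a chain~\eqref{eq:chain}. Hence $F(b)=\{I_1,\dots,I_p\}$ is a face. Conversely, every face $F$ with $p$ vertices arises in this way, by extending its chain periodically. The face determines $b$ up to a shift of indices, because $b$ lists in order the multiset union of the sets $I+n\Z$ with $I\in F$.

Write the differences $b_2-b_1,\dots,b_{kp+1}-b_{kp}$ row by row in a $k\times p$ matrix. Its entries are nonnegative and add up to $n$, and the sum of column $c$ is congruent to $\col(I_{c+1})-\col(I_c)$ modulo $n$. Thus the colors of $I_1,\dots,I_p$ are visited in this order in one turn around $\Z/n\Z$, and the column sums are the lengths of the steps. So the column sums are $\alpha$ exactly when, for some (necessarily unique) $j$, the face $F(b)$ has type $S+j$ and $\col(I_1)=s_1+j$.

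We count the sequences $b$ with column sums $\alpha$ and $b_1\in[n]$ in two ways. First, $b$ is given by $b_1$ and a table, and the condition $b_i<b_{i+p}$ says that the table is linked. This gives $n|\cL_\alpha|$ sequences. Second, choose $j$ and a face of type $S+j$. The condition $\col(I_1)=s_1+j$ determines $b$ up to shifts by multiples of $p$. Under these shifts $b_1$ runs through $I_1+n\Z$, so exactly $k$ of them have $b_1\in[n]$. This gives $k\sum_jf_{S+j}$ sequences.
\end{proof}

\begin{example}\label{ex:face}
Let $k=5$, $n=11$ and $\alpha=(4,3,2,2)$. The linked table with rows $22\mid133\mid114\mid4\mid12$, together with $b_1=1$, gives
\[
(b_1,\dots,b_{20})=(1,1,3,3,\ \ 3,4,4,6,\ \ 6,8,8,8,\ \ 9,9,9,9,\ \ 10,11,12,12).
\]
The face has vertices $\{1,3,6,9,10\}$, $\{1,4,8,9,11\}$, $\{1,3,4,8,9\}$ and $\{1,3,6,8,9\}$, of colors $7,11,3,5$.
\end{example}

\section{A bijection on tables}\label{sec:bijection}

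\begin{theorem}\label{thm:bijection}
There is a bijection $\cH_\alpha\to\cL_\alpha$.
\end{theorem}

For a table with no empty row, put $\mu_r=\max R_r$, and call $r\in\Z/k\Z$ a \emph{rise} if $\mu_r<\mu_{r+1}$. Let $\cK_\alpha$ be the set of tables with no empty row in which $|R_r|\ge2$ at every rise $r$. The bijection is the composite of the maps in the next two lemmas.

\begin{lemma}[Spreading]\label{lem:spread}
There is a bijection $\cH_\alpha\to\cK_\alpha$.
\end{lemma}

\begin{proof}
In a hypersimplicial table, take each nonempty row $\{a_1\le\dots\le a_m\}$ together with the $e\le m-2$ empty rows that follow it. Replace these $e+1$ rows by
\begin{equation}\label{eq:spread}
\{a_m\},\ \{a_{m-1}\},\ \dots,\ \{a_{m-e+1}\},\ \{a_1,\dots,a_{m-e}\}.
\end{equation}
The last of these rows has at least two letters, and none of the others is a rise. So the result lies in $\cK_\alpha$.

Conversely, a table in $\cK_\alpha$ has a row with at least two letters, since $n>k$. Its rows therefore split uniquely into groups, each consisting of $e\ge0$ one-letter rows followed by a larger row. No one-letter row is a rise, so each group has the form~\eqref{eq:spread}. Collecting the letters of each group in its first row inverts the map.
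\end{proof}

\begin{lemma}[Sliding]\label{lem:slide}
There is a bijection $\cK_\alpha\to\cL_\alpha$.
\end{lemma}

\begin{proof}
Consider all tables with no empty row and with given maxima $\mu_1,\dots,\mu_k$. Not every index is a rise, so the circle of rows splits into maximal \emph{runs} along which the maxima increase strictly. In each row $r$, pin one copy of $\mu_r$ and call the other letters \emph{loose}. Now move all loose letters at once:
\begin{itemize}
\item a loose letter that is not in the last row of its run goes to the next row;
\item a loose letter $c$ in the last row of its run goes to the first row of that run whose maximum is at least $c$.
\end{itemize}
The rows of a run with $\mu_r\ge c$ form a final segment of the run, and the rule rotates the loose copies of $c$ by one step around this segment. Hence it preserves the maxima and permutes the tables under consideration.

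Let $r$ be a rise. The letters of the new row $r+1$ that are at most $\mu_r$ are exactly the loose letters of the old row $r$, because the pinned letter and the letters supplied by the second rule exceed $\mu_r$. So the new table satisfies $\min R_{r+1}\le\mu_r$ if and only if the old table satisfies $|R_r|\ge2$. If $r$ is not a rise, then $\min R_{r+1}\le\mu_{r+1}\le\mu_r$ holds automatically. Thus the new table is linked if and only if the old one lies in $\cK_\alpha$.
\end{proof}

\begin{example}
The table of Example~\ref{ex:face} is obtained as follows.
\[
\begin{array}{l|ccccc}
 & R_1&R_2&R_3&R_4&R_5\\ \hline
\text{hypersimplicial table} & 12&113&234&124&\varnothing\\
\text{after spreading} & 12&113&234&4&12\\
\text{after sliding} & 22&133&114&4&12
\end{array}
\]
After spreading, the maxima are $2,3,4,4,2$. The first three rows form a run, and each of the last two rows is a run by itself.
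\end{example}

\section{Hypersimplicial words}\label{sec:words}

For $T\subseteq[n]$, let $g_T$ be the number of $D\in\hDOSP(k,n)$ with $\cDes(D)\subseteq T$.

\begin{lemma}[{cf.\ \cite[\S4]{Jiang}}]\label{lem:words}
We have $\displaystyle\sum_{j\in\Z/n\Z}g_{S+j}=\frac nk\,|\cH_\alpha|$.
\end{lemma}

\begin{proof}
Let $W$ be the set of hypersimplicial words with $\cDes(w)\subseteq S$. These are the hypersimplicial words that increase weakly along each arc $s_c+1,\dots,s_{c+1}$. Such a word is determined by the table whose $(r,c)$ entry counts the occurrences of $r$ on the $c$th arc. This is a bijection $W\to\cH_\alpha$, under which $|R_r|=|w^{-1}(r)|$.

Translating by $j$ shows that $g_{S+j}$ is the number of $w\in W$ with $w(1-j)=k$. Hence $\sum_jg_{S+j}$ is the sum of $|R_k|$ over all tables in $\cH_\alpha$. Rotating the rows preserves $\cH_\alpha$, so each of the $k$ rows gives the same sum, and these $k$ sums add up to $n|\cH_\alpha|$.
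\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hmain}]
By Lemma~\ref{lem:faces}, Theorem~\ref{thm:bijection} and Lemma~\ref{lem:words},
\[
\sum_{j}f_{T+j}=\sum_jg_{T+j}
\]
for every nonempty $T\subseteq[n]$. This also holds for $T=\varnothing$. Indeed $f_\varnothing=g_\varnothing=1$, since only the one-block partition has no cyclic descent, and it is hypersimplicial.

Now let $S\subseteq[n]$ be arbitrary. Multiply by $(-1)^{|S\setminus T|}$ and sum over $T\subseteq S$ to obtain
\[
\sum_jh_{S+j}=\sum_j\#\{D\in\hDOSP(k,n):\cDes(D)=S+j\}.
\]
As $j$ varies, $S+j$ runs through the sets with cyclic composition $\ccomp(S)$, each the same number of times. Divide by that number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repmain}]
Adding $1$ to every term of a sequence satisfying~\eqref{eq:b} shows that $I\mapsto I+1$ is an automorphism of $\Tri$. It adds $k$ to every color. Since $\gcd(k,n)=1$, all the numbers $f_{S+j}$ are equal, and so $kf_S=|\cL_\alpha|=|\cH_\alpha|$.

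The hypersimplicial words form a permutation basis of $\cM_{k,n}$. By Frobenius reciprocity, $\dim\Hom_{S_n}(M^\alpha,\cM_{k,n})$ is the number of orbits on these words of the Young subgroup that permutes the positions within each arc. Each orbit contains exactly one word that increases weakly along every arc, so there are $|W|=|\cH_\alpha|$ orbits.
\end{proof}

\begin{thebibliography}{SW10}

\bibitem[Ear17]{Early}
N.~Early, \emph{Conjectures for Ehrhart $h^*$-vectors of hypersimplices and dilated simplices}, arXiv:1710.09507 (2017).

\bibitem[EW20]{EW}
B.~Ellzey and M.~L. Wachs, \emph{On enumerators of Smirnov words by descents and cyclic descents}, J. Comb. \textbf{11} (2020), 413--456.

\bibitem[GI26]{GI}
G.~Gaiffi and G.~Interdonato, \emph{Generalizing Eulerian numbers via semipermutations: topological and combinatorial aspects}, Note Mat. \textbf{46} (2026), no.~1, 19--40.

\bibitem[Jia26]{Jiang}
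Y.~Jiang, \emph{A flag refinement of the $h^*$-formula for the hypersimplices}, arXiv:2610.07451 (2026).

\bibitem[Kim20]{Kim}
D.~Kim, \emph{A combinatorial formula for the Ehrhart $h^*$-vector of the hypersimplex}, J. Combin. Theory Ser. A \textbf{173} (2020), 105213.

\bibitem[LP07]{LP}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes. I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem[Ocn13]{Ocneanu}
A.~Ocneanu, \emph{On the inner structure of a permutation: bicolored partitions and Eulerians, trees and primitives}, arXiv:1304.1263 (2013).

\bibitem[SW10]{SW}
J.~Shareshian and M.~L. Wachs, \emph{Eulerian quasisymmetric functions}, Adv. Math. \textbf{225} (2010), 2921--2966.

\bibitem[Sta79]{Stanley79}
R.~P. Stanley, \emph{Balanced Cohen--Macaulay complexes}, Trans. Amer. Math. Soc. \textbf{249} (1979), 139--157.

\bibitem[Sta80]{Stanley80}
R.~P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980), 333--342.

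\bibitem[Ste92]{Stembridge}
J.~R. Stembridge, \emph{Eulerian numbers, tableaux, and the Betti numbers of a toric variety}, Discrete Math. \textbf{99} (1992), 307--320.

\bibitem[Stu96]{Sturmfels}
B.~Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series, vol.~8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
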